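\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Hadron bag models through the inverse of the Dirac operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Le Treust's theorem on the existence of symmetric ground and excited states in the soliton bag model. The positive eigenvalues of the Dirac operator are the reciprocals of the largest eigenvalues of its inverse, a bounded operator to which the ordinary max-min principle applies. This one formula gives the binding estimate, the continuity of the energy levels and the field equation. Supersymmetry is not used. We also recover the ground state without symmetry and the two corresponding theorems for the bag approximation.
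\end{abstract}

\maketitle

\section{Introduction and main results}

Bag models describe a hadron as a few quarks held in a region where their effective mass is small. In the soliton bag model of Friedberg and Lee \cite{FL1,FL2}, this region is created by a scalar field. In the bag approximation of Chodos, Jaffe, Johnson, Thorn and Weisskopf \cite{MIT}, it is a set, whose volume and area both cost energy. As usual with the Dirac operator, the energy is unbounded above and below (see \cite{ELS}). Le Treust \cite{LT} obtained minimization problems by replacing the quark energies with eigenvalues. His main existence theorem, Theorem \ref{thm:main} below, provides symmetric ground and excited states of the soliton bag model.

The proof in \cite{LT} goes through the square of the Dirac operator. Supersymmetry and a Foldy--Wouthuysen transformation reduce the problem to a non-negative operator. The convergence of its eigenvalues is proved by induction on the level, using uniform coercivity and the strong convergence of eigenvectors. The field equation then comes from analytic perturbation theory. Without symmetry, a concentration-compactness inequality is needed in addition, to exclude dichotomy.

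We keep the minimization problems of \cite{LT} and its use of radial compactness, but we work with the inverse instead of the square. The inverse remembers the signs of the eigenvalues, it is bounded, and it depends continuously on the field in operator norm. Continuity of all the levels is then immediate, binding follows from one test space, and the field equation follows from a $k\times k$ matrix. No result of \cite{LT} is used.

Applying the Rayleigh--Ritz method to $H^{-1}$, with trial vectors $H\psi$, is a known way to compute eigenvalues. It goes back to Lehmann \cite{Leh} and, for the Dirac operator, to Hill and Krauthauser \cite{HK}. Our contribution is to base the nonlinear existence proof on it. The closest recent work is that of Gontier and Van Den Bosch \cite{GV}, who minimize the eigenvalue nearest to zero over scalar potentials in a ball of $L^p$. They use the square, through $\inf\|H\psi\|_2$. For the ground states without symmetry we borrow their compactness argument, which we shorten by replacing an $L^p$ bootstrap with an $H^1$ estimate. It plays no role in Theorem \ref{thm:main}.

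\subsection{The two bag models}

Fix $m>0$, $g>0$ and an integer $N\geq1$. For a real function $\phi$ on $\R^3$, set
\[
H_\phi=H_0+g\beta\phi,\qquad H_0=-i\alpha\cdot\nabla+m\beta,\qquad
\alpha_j=\begin{pmatrix}0&\sigma_j\\ \sigma_j&0\end{pmatrix},\quad
\beta=\begin{pmatrix}I_2&0\\0&-I_2\end{pmatrix},
\]
where the $\sigma_j$ are the Pauli matrices. We write $\|\cdot\|_p$ for the norm of $L^p(\R^3)$ and $B_R$ for the ball of radius $R$ centered at $0$.

\subsubsection{The soliton bag model}
The unknowns are spinors $\psi_1,\dots,\psi_N:\R^3\to\C^4$ and a field $\phi\in H^1(\R^3,\R)$. With $\rho=\sum_{i=1}^N\psi_i^*\beta\psi_i$, the equations are
\begin{equation}\label{eq:soliton}
H_\phi\psi_i=\lambda^{(i)}\psi_i,\qquad \|\psi_i\|_2=1,\qquad -\Delta\phi+U'(\phi)+g\rho=0 .
\end{equation}
The potential $U\in C^1(\R)$ satisfies $U(0)=U'(0)=0$ and, for some $c,C>0$ and $1<p<5$,
\begin{gather}
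|U'(s)|\leq C(|s|+|s|^p),\tag{H1}\label{H1}\\
U(s)\geq cs^2.\tag{H2}\label{H2}
\end{gather}

\subsubsection{The bag approximation}
Here $\phi=-\chi_\Omega$, where $\Omega$ has finite volume $|\Omega|$ and finite perimeter $P(\Omega)$. Given $a,b>0$, the equations are
\begin{equation}\label{eq:bag}
H_{-\chi_\Omega}\psi_i=\lambda^{(i)}\psi_i,\qquad \|\psi_i\|_2=1,\qquad a\mathcal{H}_\Omega+b-g\rho=0\ \text{ a.e. on }\partial^*\Omega .
\end{equation}
The mean curvature $\mathcal{H}_\Omega$ of the reduced boundary has its usual distributional meaning: $\int_{\partial^*\Omega}\dv_\tau X=\int_{\partial^*\Omega}\mathcal{H}_\Omega\,X\cdot\nu$ for all $X\in C_c^\infty(\R^3,\R^3)$, where $\dv_\tau$ is the tangential divergence and $\nu$ the outer normal.

\subsection{Variational formulations}

In the \emph{non-symmetric case}, $H_\phi$ acts in $L^2(\R^3,\C^4)$. In the \emph{symmetric case}, $\phi$ is radial and $H_\phi$ is restricted to the spinors
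\begin{equation}\label{eq:ansatz}
\psi(x)=\begin{pmatrix}v(r)\,e\\ iu(r)\,\dfrac{\sigma\cdot x}{r}\,e\end{pmatrix},\qquad r=|x|,\quad e=\begin{pmatrix}1\\0\end{pmatrix}.
\end{equation}
In both cases, $\lambda_k(\phi)$ is the $k$-th eigenvalue of $H_\phi$ in $[0,m)$, counted with multiplicity, and $\lambda_k(\phi)=m$ if there are fewer than $k$ such eigenvalues.

We fix integers $1\leq k_1\leq\dots\leq k_N\leq K$. \emph{In the non-symmetric case, we only consider the first level: $K=1$ and $k=1$ throughout.} The functionals to be minimized are
\begin{align*}
\cE(\phi)&=\sum_{i=1}^N\lambda_{k_i}(\phi)+\cS(\phi),\qquad \cS(\phi)=\int_{\R^3}\Big(\frac{|\nabla\phi|^2}{2}+U(\phi)\Big)dx,\\
\cF(\Omega)&=\sum_{i=1}^N\lambda_{k_i}(-\chi_\Omega)+aP(\Omega)+b|\Omega|.
\end{align*}
In the symmetric case, the minimization is over radial fields and radial sets.

\begin{remark}
Our $\lambda_k(\phi)$ is the level $\lambda^k_+(H_\phi)$ of \cite[Section 1.2]{LT}. If $H_\phi$ has no kernel, this is the min-max principle on the positive spectral subspace. By Lemma \ref{lem:radial}, a kernel can only occur in the non-symmetric case. Its dimension is then even, by Kramers degeneracy, and both definitions give $0$ for $k=1$.
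\end{remark}

\subsection{Existence results}

The following statements are Theorems 1.7, 1.10 and 1.12--1.13 in the arXiv version of \cite{LT}. All the eigenvectors belong to $H^1$, hence to $H^{1/2}$.

\begin{theorem}[Main theorem]\label{thm:main}
Assume \eqref{H1} and \eqref{H2}, and let $K\geq1$. There is $g_0=g_0(N,m,K,U)$ with the following property. For $g>g_0$ and any $1\leq k_1\leq\dots\leq k_N\leq K$, the functional $\cE$ has a minimizer $\phi\in H^1_{rad}$ in the symmetric case, and there are spinors $\psi_1,\dots,\psi_N$ of the form \eqref{eq:ansatz} such that \eqref{eq:soliton} holds with $\lambda^{(i)}=\lambda_{k_i}(\phi)\in(0,m)$.
\end{theorem}

\begin{theorem}\label{thm:nonsym}
Assume \eqref{H1} and \eqref{H2}. For $g>g_0(N,m,U)$, the functional $\cE$ has a minimizer $\phi\in H^1$ in the non-symmetric case, and $\lambda_1(\phi)\in[0,m)$ is an eigenvalue of $H_\phi$. Let $\psi$ be a normalized eigenvector for it. If $0\notin\sigma(H_\phi)$, then $(\psi,\dots,\psi,\phi)$ solves \eqref{eq:soliton}.
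\end{theorem}

\begin{theorem}\label{thm:bag}
Let $0<g<m$ and $K\geq 1$. There is $\delta=\delta(N,m,g,K)>0$ such that, for $a,b<\delta$, the functional $\cF$ has a minimizer $\Omega$ and \eqref{eq:bag} has a solution with $\lambda^{(i)}=\lambda_{k_i}(-\chi_\Omega)\in(0,m)$. This holds in the symmetric case for all $k_1\leq\dots\leq k_N\leq K$, and in the non-symmetric case with $\psi_1=\dots=\psi_N$.
\end{theorem}

The $\Gamma$-convergence results and the M.I.T. limit of \cite{LT} are not considered here.

Section \ref{sec:spec} contains the formula for the levels and the binding estimates. In Section \ref{sec:aux}, we use the formula to vary the field. Theorem \ref{thm:main} is proved in Section \ref{sec:sym}; a reader interested only in that theorem can skip everything about $\cF$. Section \ref{sec:nonsym} treats the non-symmetric case.

\section{The inverse of the Dirac operator and spectral properties}\label{sec:spec}

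All our fields belong to $L^4(\R^3)$. By the H\"older and Sobolev inequalities,
\begin{equation}\label{eq:holder}
\|\phi\psi\|_2\leq\|\phi\|_4\|\psi\|_4\leq C\|\phi\|_4\|\psi\|_2^{1/4}\|\psi\|_{H^1}^{3/4}.
\end{equation}
Approximating $\phi$ by test functions and using Rellich's theorem, we see that multiplication by $\phi$ is compact from $H^1$ to $L^2$. By the Kato--Rellich and Weyl theorems, $H_\phi$ is therefore self-adjoint on $H^1$, with essential spectrum $\R\setminus(-m,m)$. When $\phi$ is radial, the spinors \eqref{eq:ansatz} form a reducing subspace \cite[Section 4.6]{Th}, and the same statements hold for the restriction.

The facts in the next lemma are known; see \cite[Lemma 2.5]{LT} and, for zero modes, \cite[Proposition 1.4]{GV}. We include a direct proof.

\begin{lemma}\label{lem:radial}
In the symmetric case, $0\notin\sigma(H_\phi)$ and all eigenvalues are simple.
\end{lemma}

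\begin{proof}
With $F=rv$, $G=ru$ and $M=m+g\phi$, the equation $H_\phi\psi=\lambda\psi$ reads
\[
F'=\frac Fr-(\lambda+M)G,\qquad G'=-\frac Gr+(\lambda-M)F .
\]
Since $\psi\in H^1$, Hardy's inequality gives $\int_0^\infty(|F|^2+|G|^2)(1+r^{-2})\,dr<\infty$.

If $\lambda=0$, then $w=|F|^2-|G|^2$ satisfies $w'=2(|F|^2+|G|^2)/r$. Thus $w$ is monotone. As $(1+r^{-2})w$ is integrable, $w$ tends to $0$ at both ends of $(0,\infty)$. Hence $w'=0$ and $\psi=0$. So $0$ is not an eigenvalue, and it is not in the essential spectrum either.

For two eigenvectors with the same $\lambda$, the Wronskian $F_1G_2-F_2G_1$ is constant and integrable. It is therefore zero, and the eigenvectors are proportional.
\end{proof}

Recall the max-min principle \cite[Section XIII.1]{RS}. For a bounded self-adjoint operator $A$, the number $\sup_{\dim V=k}\min_{f\in V,\,\|f\|=1}\langle f,Af\rangle$ is the $k$-th largest eigenvalue of $A$ above $\max\sigma_{ess}(A)$, or equals $\max\sigma_{ess}(A)$ if there are fewer than $k$ such eigenvalues. For $A=H_\phi^{-1}$ we have $\max\sigma_{ess}(A)=1/m$, and the eigenvalues above $1/m$ are the reciprocals of those of $H_\phi$ in $(0,m)$. Thus, whenever $0\notin\sigma(H_\phi)$,
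\begin{equation}\label{eq:key}
\frac1{\lambda_k(\phi)}=\sup_{\dim V=k}\ \min_{f\in V,\ \|f\|_2=1}\langle f,H_\phi^{-1}f\rangle .
\end{equation}

\begin{remark}
The quantity $\|H_\phi\psi\|_2$ does not separate positive from negative eigenvalues. This matters in the symmetric case, because the supersymmetry exchanges the upper and lower components and does not preserve \eqref{eq:ansatz}. Formula \eqref{eq:key} needs no symmetry of the spectrum.
\end{remark}

As in \cite{LT}, our test functions are Dirichlet eigenfunctions of a ball.

\begin{lemma}\label{lem:test}
If $m+g\phi$ equals a constant $\mu>0$ on $B_R$, then
\[
\lambda_k(\phi)\leq\mu+\frac{k^2\pi^2}{\mu R^2}.
\]
\end{lemma}

\begin{proof}
If $0\in\sigma(H_\phi)$, we are in the non-symmetric case and $\lambda_1(\phi)=0$. Otherwise, let $W\subset H^1$ be the space of spinors \eqref{eq:ansatz} with $u=0$ and $v$ in the span of the functions $\chi_{B_R}\sin(j\pi r/R)/r$, $1\leq j\leq k$. For $\psi\in W$, the upper and lower components of $H_\phi\psi$ are $\mu ve$ and $-iv'(\sigma\cdot x/r)e$. Hence
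\[
\langle H_\phi\psi,\psi\rangle=\mu\|\psi\|_2^2,\qquad
\|H_\phi\psi\|_2^2=\mu^2\|\psi\|_2^2+\|\nabla\psi\|_2^2\leq\Big(\mu^2+\frac{k^2\pi^2}{R^2}\Big)\|\psi\|_2^2 .
\]
Take $V=H_\phi W$ in \eqref{eq:key}.
\end{proof}

\begin{lemma}\label{lem:bindE}
There is $g_0=g_0(N,m,K,U)$ such that $\inf\cE<m$ for $g>g_0$.
\end{lemma}

\begin{proof}
Let $\mu=m/(4N)$ and $R=K\pi/\mu$. Fix a radial $\zeta\in C_c^\infty(\R^3,\R)$ equal to $1$ on $B_R$, and set $\phi_g=(\mu-m)\zeta/g$. Lemma \ref{lem:test} gives $\lambda_K(\phi_g)\leq2\mu$, so that $\cE(\phi_g)\leq m/2+\cS(\phi_g)$. Finally, $\cS(\phi_g)\to0$ as $g\to\infty$.
\end{proof}

\begin{lemma}\label{lem:bindF}
Let $0<g<m$ and $\mu=m-g$. For every $\Omega$, we have $0\notin\sigma(H_{-\chi_\Omega})$ and $\lambda_k(-\chi_\Omega)\geq\mu$. There is $\delta=\delta(N,m,g,K)>0$ such that $\inf\cF<m+(N-1)\mu$ for $a,b<\delta$.
\end{lemma}

\begin{proof}
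The first claim follows from $\|H_{-\chi_\Omega}\psi\|_2\geq\|H_0\psi\|_2-g\|\psi\|_2\geq\mu\|\psi\|_2$. Choose $R$ with $NK^2\pi^2/(\mu R^2)=g/2$, and $\delta$ with $\delta(P(B_R)+|B_R|)=g/2$. Lemma \ref{lem:test} gives $\cF(B_R)<N\mu+g=m+(N-1)\mu$.
\end{proof}

These two bounds are stronger than $\inf<Nm$. They force \emph{each} occupied level of a minimizer to lie below $m$, even when the $k_i$ are different.

\section{Auxiliary results}\label{sec:aux}

In this section $0\notin\sigma(H_\phi)$, and all fields are radial in the symmetric case.

\begin{lemma}\label{lem:cont}
If $\phi_n\to\phi$ in $L^4$, then $H_{\phi_n}$ is invertible for large $n$, $H_{\phi_n}^{-1}\to H_\phi^{-1}$ in the norm of operators from $L^2$ to $H^1$, and $\lambda_k(\phi_n)\to\lambda_k(\phi)$.
\end{lemma}

\begin{proof}
By \eqref{eq:holder}, $H_{\phi_n}\to H_\phi$ in the norm of operators from $H^1$ to $L^2$. The limit is an isomorphism, so the inverses exist and converge. The right-hand side of \eqref{eq:key} is $1$-Lipschitz with respect to the operator.
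\end{proof}

Next we consider \emph{variations} of $\phi$. By this we mean families $\phi_t\to\phi$ in $L^4$, as $t\to0$, for which there is a linear form $\ell$ on $W^{1,1}(\R^3)$ such that
\begin{equation}\label{eq:var}
\frac1t\int(\phi_t-\phi)f_t\longrightarrow\ell(f)\qquad\text{whenever } f_t\to f\text{ in }W^{1,1}.
\end{equation}
The basic example is $\phi_t=\phi+t\eta$ with $\eta\in C_c^\infty(\R^3,\R)$, for which $\ell(f)=\int\eta f$. The general form is only needed for the bag approximation.

\begin{lemma}\label{lem:var}
Suppose that $\lambda_k(\phi)<m$, and let $\psi$ be a normalized eigenvector for this eigenvalue. For every variation of $\phi$, as $t\to0$ from either side,
\[
\lambda_k(\phi_t)\leq\lambda_k(\phi)+tg\,\ell(\psi^*\beta\psi)+o(t).
\]
\end{lemma}

\begin{proof}
Write $\lambda_j=\lambda_j(\phi)$. We have $\lambda_1<\dots<\lambda_k$, by Lemma \ref{lem:radial} or because $k=1$. Let $e_1,\dots,e_k=\psi$ be corresponding normalized eigenvectors. By the resolvent identity, the Hermitian matrix $A(t)=(\langle e_i,H_{\phi_t}^{-1}e_j\rangle)_{i,j\leq k}$ has entries
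\[
A(t)_{ij}=\frac{\delta_{ij}}{\lambda_i}-\frac g{\lambda_i}\int(\phi_t-\phi)\,e_i^*\beta H_{\phi_t}^{-1}e_j .
\]
By Lemma \ref{lem:cont}, $H_{\phi_t}^{-1}e_j\to e_j/\lambda_j$ in $H^1$, so $e_i^*\beta H_{\phi_t}^{-1}e_j$ converges in $W^{1,1}$. By \eqref{eq:var}, $A$ is differentiable at $0$, with $A'(0)_{kk}=-g\lambda_k^{-2}\ell(\psi^*\beta\psi)$. The matrix $A(0)$ is diagonal and its least eigenvalue $1/\lambda_k$ is simple. Taking $V=\operatorname{span}(e_1,\dots,e_k)$ in \eqref{eq:key}, we get
\[
\frac1{\lambda_k(\phi_t)}\geq\min\sigma(A(t))=\frac1{\lambda_k}+tA'(0)_{kk}+o(t).
\]
It remains to take reciprocals.
\end{proof}

\section{The symmetric case}\label{sec:sym}

From now on, $g>g_0$ for the soliton bag model, while $0<g<m$ and $a,b<\delta$ for the bag approximation.

\subsection{Pre-compactness results}

\subsubsection{The soliton bag}
By \eqref{H2}, a minimizing sequence $(\phi_n)$ for $\cE$ is bounded in $H^1_{rad}$. This space embeds compactly in $L^4(\R^3)$, by Strauss's theorem \cite{St}. Along a subsequence, $\phi_n\to\phi$ weakly in $H^1$, strongly in $L^4$ and almost everywhere. The levels converge by Lemmas \ref{lem:radial} and \ref{lem:cont}, and $\cS(\phi)\leq\liminf\cS(\phi_n)$ by weak convergence and Fatou's lemma. So $\phi$ is a minimizer. By Lemmas \ref{lem:radial} and \ref{lem:bindE},
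\[
0<\lambda_{k_i}(\phi)\leq\cE(\phi)<m\qquad\text{for all } i.
\]

\subsubsection{The bag approximation}
We use two standard facts \cite[Chapter 12]{Ma}. A sequence of sets with bounded perimeters has a subsequence converging in $L^1_{loc}$, and the perimeter is lower semicontinuous for this convergence.

Up to a null set, a radial set of finite perimeter is a union of concentric shells, and a boundary sphere of radius $r$ contributes $4\pi r^2$ to its perimeter. The sets of a minimizing sequence have finite volume and bounded perimeter, so they lie in a fixed ball. A subsequence thus converges in $L^1$, hence in $L^4$, to a radial set $\Omega$. By Lemma \ref{lem:cont}, $\Omega$ is a minimizer. By Lemma \ref{lem:bindF},
\[
0<\mu\leq\lambda_{k_i}(-\chi_\Omega)\leq\cF(\Omega)-(N-1)\mu<m .
\]

\subsection{Euler--Lagrange equations}

The two lemmas below hold in the symmetric and in the non-symmetric case. We denote by $\psi_i$ a normalized eigenvector for the level $\lambda_{k_i}$ of the minimizer. In the symmetric case, $\rho=\sum_i(|v_i|^2-|u_i|^2)$ is radial.

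\begin{lemma}\label{lem:ELE}
If $\phi$ minimizes $\cE$, $0\notin\sigma(H_\phi)$ and $\lambda_{k_N}(\phi)<m$, then \eqref{eq:soliton} holds.
\end{lemma}

\begin{proof}
Let $\eta\in C_c^\infty(\R^3,\R)$, radial in the symmetric case. By \eqref{H1} and dominated convergence, $t\mapsto\cS(\phi+t\eta)$ is differentiable. Lemma \ref{lem:var} gives
\[
0\leq\cE(\phi+t\eta)-\cE(\phi)\leq t\int\big(\nabla\phi\cdot\nabla\eta+U'(\phi)\eta+g\rho\eta\big)+o(t).
\]
Since $t$ can have either sign, the integral vanishes. In the symmetric case, the integral is unchanged when an arbitrary $\eta$ is averaged over rotations, so it vanishes for all $\eta$.
\end{proof}

Theorem \ref{thm:main} is now proved.

\begin{lemma}\label{lem:ELF}
If $\Omega$ minimizes $\cF$ and $\lambda_{k_N}(-\chi_\Omega)<m$, then \eqref{eq:bag} holds.
\end{lemma}

\begin{proof}
Let $X\in C_c^\infty(\R^3,\R^3)$, commuting with rotations in the symmetric case, and let $\Omega_t$ be the image of $\Omega$ under the flow of $X$. Then $\chi_{\Omega_t}\to\chi_\Omega$ in $L^1$ and in $L^4$. Moreover,
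\[
\int_{\Omega_t}f-\int_\Omega f=\int_0^t\!\!\int_{\Omega_s}\dv(fX)\,dx\,ds .
\]
This follows from a change of variables for smooth $f$, and extends to $W^{1,1}$ by density. Hence $\phi_t=-\chi_{\Omega_t}$ is a variation, with $\ell(f)=-\int_\Omega\dv(fX)$. The derivatives of $|\Omega_t|$ and $P(\Omega_t)$ at $0$ are $\int_\Omega\dv X$ and $\int_{\partial^*\Omega}\dv_\tau X$; see \cite[Section 17.3]{Ma}. As in the previous proof, Lemma \ref{lem:var} and minimality give
\[
a\int_{\partial^*\Omega}\dv_\tau X+\int_\Omega\dv\big((b-g\rho)X\big)=0,
\]
and averaging over rotations removes the restriction on $X$.

We have $H_0\psi_i=(\lambda^{(i)}+g\beta\chi_\Omega)\psi_i\in L^6$. The convolution kernel of $H_0^{-1}$ is $H_0\big(e^{-m|x|}/(4\pi|x|)\big)$, which belongs to $L^{6/5}$. So $\psi_i$ is continuous, and $\rho\in W^{1,1}\cap C^0$. By mollification, the Gauss--Green formula applies, and the last integral equals $\int_{\partial^*\Omega}(b-g\rho)X\cdot\nu$. This means that $a\mathcal{H}_\Omega=g\rho-b$.
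\end{proof}

This proves the symmetric part of Theorem \ref{thm:bag}.

\section{The non-symmetric case}\label{sec:nonsym}

\subsection{Pre-compactness results}

The eigenvalue equation is linear, so any non-zero weak limit of eigenvectors is enough, and no loss of mass has to be excluded. The next lemma is the case $d=3$, $p=4$ of the compactness lemma in \cite[Section 4]{GV}. The choice of translations in its proof is that of Lieb \cite{Li} and Lions \cite{Lio}.

\begin{lemma}\label{lem:transl}
Let $(\phi_n)$ be bounded in $L^4$, with $\lambda_1(\phi_n)\to\lambda<m$. After translations and extraction, $\phi_n\rightharpoonup\phi$ in $L^4$, and $\lambda$ is an eigenvalue of $H_\phi$. In particular, $\lambda_1(\phi)\leq\lambda$.
\end{lemma}

\begin{proof}
For large $n$, let $\psi_n$ be a normalized eigenvector for $\lambda_1(\phi_n)$. The eigenvalue equation and \eqref{eq:holder} give
\[
\big(m^2+\|\nabla\psi_n\|_2^2\big)^{1/2}=\|H_0\psi_n\|_2\leq\lambda_1(\phi_n)+C\|\psi_n\|_4\leq m+C'\|\psi_n\|_{H^1}^{3/4}.
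\]
Thus $(\psi_n)$ is bounded in $H^1$ and, since $\lambda<m$, $\liminf\|\psi_n\|_4>0$. Tile $\R^3$ by unit cubes $Q$. Sobolev's inequality on each cube yields
\[
\|\psi_n\|_4^4\leq C\|\psi_n\|_{H^1}^2\,\sup_Q\|\psi_n\|_{L^4(Q)}^2 .
\]
After translations, $\|\psi_n\|_{L^4(Q)}$ is therefore bounded below for one fixed cube. Along a subsequence, $\phi_n\rightharpoonup\phi$ in $L^4$, and $\psi_n\to\psi$ weakly in $H^1$ and strongly in $L^4_{loc}$. Then $\psi\neq0$ and $\phi_n\psi_n\to\phi\psi$ in the sense of distributions, so $H_\phi\psi=\lambda\psi$.
\end{proof}

\subsubsection{The soliton bag}
A minimizing sequence $(\phi_n)$ is bounded in $H^1$, hence in $L^4$. We may assume that $\lambda_1(\phi_n)\to\lambda$, and $\lambda<m$ by Lemma \ref{lem:bindE}. Apply Lemma \ref{lem:transl}, and extract again so that $\phi_n\to\phi$ weakly in $H^1$ and almost everywhere. Then
\[
\cE(\phi)\leq N\lambda+\liminf\cS(\phi_n)=\inf\cE .
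\]
So $\phi$ is a minimizer, and $\lambda_1(\phi)<m$.

\subsubsection{The bag approximation}
For a minimizing sequence $(\Omega_n)$, the volumes and perimeters are bounded, so $(\chi_{\Omega_n})$ is bounded in $L^4$. We may assume that $\lambda_1(-\chi_{\Omega_n})\to\lambda$, and $\lambda<m$ by Lemma \ref{lem:bindF}. Apply Lemma \ref{lem:transl}, and extract again so that $\chi_{\Omega_n}\to\chi_\Omega$ in $L^1_{loc}$. The weak limit given by the lemma is then $-\chi_\Omega$. Volume and perimeter are lower semicontinuous, so $\Omega$ is a minimizer, and $0<\mu\leq\lambda_1(-\chi_\Omega)\leq\lambda<m$.

\subsection{Euler--Lagrange equations}

Lemmas \ref{lem:ELE} and \ref{lem:ELF} apply to these minimizers, with all the $\psi_i$ equal to one eigenvector for the first level. This completes the proofs of Theorems \ref{thm:nonsym} and \ref{thm:bag}.

\end{document}
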